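\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\DeclareMathOperator{\res}{res}
\newcommand{\hf}{\tfrac12}

\title{Kernel Identities for Difference Operators of Ruijsenaars Type\\ by Residues and a Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the kernel identities of Komori, Noumi and Shiraishi for Ruijsenaars operators of type $A$ and of type $BC$, with rational, trigonometric or elliptic coefficients. Each identity is the residue theorem for a function of one variable. A symmetry of this function exchanges the two operators, so that only one of them has to be computed.
\end{abstract}

\tableofcontents

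\section{Introduction}

Take two groups of variables $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_n)$, and two difference operators $\mathcal A_x$, $\mathcal B_y$, one for each group. A meromorphic solution of
\[
\mathcal A_x\Phi(x;y)=\mathcal B_y\Phi(x;y)
\]
is called a \emph{kernel function} of the pair. Two explicit families, of \emph{Cauchy type} and of \emph{dual Cauchy type}, are known for the operators of type $A$ of Ruijsenaars \cite{Ru87} and for their analogues of type $BC$ \cite{Ko,vD,KH}. They go back to Macdonald \cite{Ma} and Mimachi \cite{Mi} in trigonometric cases, and to Ruijsenaars \cite{Ru09} in the elliptic Cauchy case with $m=n$. The general theorem is due to Komori, Noumi and Shiraishi \cite{KNS}.

The proof in \cite{KNS} expands an auxiliary function $F(z)$ into partial fractions. Four families of expansion coefficients are evaluated and matched with the two operators. The Cauchy case then needs an identity for reversing the signs of the parameters, and the Koornwinder operator needs an elimination of the zeroth order terms. The same method is used in one variable by Komori, Masuda and Noumi \cite{KMN}. Atai \cite{At} has given another proof, for a larger class of operators, by cancelling poles in one of the variables and applying Liouville's theorem.

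In this paper we prove all the kernel identities of \cite[Theorems~2.1--2.5]{KNS} by a shorter argument. The operator in $x$, applied to the kernel, is the sum of the residues of $F$ over one part of its poles. We observe that $F$ is reproduced when the two operators are interchanged, up to a reflection of $z$ in the Cauchy case and a translation in the dual Cauchy case. The remaining poles therefore give the operator in $y$ without further computation, and the kernel identity is the residue theorem. For the Koornwinder operator we subtract $1$ from two factors of $F$. This removes the poles at the half periods, so that the zeroth order terms never appear.

The function $F$ and the evaluation of its residues on the $x$ side are taken from \cite{KNS}, although no result of that paper is assumed. Writing the action of a Macdonald operator on a product as a sum of residues is also a familiar device; see Borodin and Corwin \cite[Section~2.2]{BC}. Our contribution is the use of the symmetry and of the subtraction.

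The identities are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:comparison} compares the argument with that of \cite{KNS}.

\section{Ruijsenaars operators and their kernel functions}\label{sec:statements}

\subsection{The function $[u]$ and its gamma functions}

We write $e(u)=\exp(2\pi\sqrt{-1}\,u)$, and abbreviate $[x+y][x-y]$ to $[x\pm y]$. Let $[u]$ be a nonzero entire solution of the Riemann relation
\[
[x\pm u][y\pm v]-[x\pm v][y\pm u]=[x\pm y][u\pm v].
\]
It is classical (see \cite[Chapter~XX]{WW}) that $[u]$ is then a constant multiple of
\[
e(\alpha u^2)\,u,\qquad e(\alpha u^2)\sin(\pi u/\omega_1),\qquad\text{or}\qquad e(\alpha u^2)\,\sigma(u;\Omega),
\]
where $\alpha\in\mathbb C$ and $\sigma$ is the Weierstrass sigma function. We use only this description. Thus $[u]$ is odd, and its zeros are simple and form the group $\Omega=0$, $\mathbb Z\omega_1$ or $\mathbb Z\omega_1\oplus\mathbb Z\omega_2$, respectively. Moreover
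\begin{equation}\label{eq:quasi}
[u+\omega]=\epsilon_\omega\, e\bigl(\eta_\omega(u+\hf\omega)\bigr)[u]\qquad(\omega\in\Omega)
\end{equation}
with $\epsilon_\omega=\pm1$ and $\eta_\omega\in\mathbb C$.

We call $[u]$ \emph{elementary} if it is a constant multiple of $u$ or of $\sin(\pi u/\omega_1)$; in that case $\eta_\omega=0$. A number $c$ is \emph{admissible} if $c=0$ or $[u]$ is elementary. This lets us state the identities with and without a balancing condition together.

Fix $\delta,\kappa\in\mathbb C\setminus\Omega$ and integers $m,n\ge0$. Let $T_{x_i}^{\delta}$ be the shift $x_i\mapsto x_i+\delta$. Let $G(u)$ be any nonzero meromorphic function such that $G(u+\delta)/G(u)$ is a constant multiple of $[u]$.

\subsection{Kernel functions of type $A$}

The operator of type $A$ is
\[
D_x^{(\delta,\kappa)}=\sum_{i=1}^m\prod_{j\ne i}\frac{[x_i-x_j+\kappa]}{[x_i-x_j]}\;T_{x_i}^{\delta}.
\]
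For an arbitrary $v\in\mathbb C$, put
\[
\Phi_A=\prod_{j=1}^m\prod_{l=1}^n\frac{G(x_j+y_l+v-\kappa)}{G(x_j+y_l+v)},\qquad
\Psi_A=\prod_{j=1}^m\prod_{l=1}^n[x_j-y_l+v].
\]

\begin{theorem}[{\cite[Theorems 2.1 and 2.2]{KNS}}]\label{thm:A}\leavevmode
\begin{enumerate}
\item[$(1)$] If $c=(m-n)\kappa$ is admissible, then
\[
[\kappa]D_x^{(\delta,\kappa)}\Phi_A-[\kappa]D_y^{(\delta,\kappa)}\Phi_A=[c]\,\Phi_A.
\]
\item[$(2)$] If $c=m\kappa+n\delta$ is admissible, then
\[
[\kappa]D_x^{(\delta,\kappa)}\Psi_A+[\delta]D_y^{(\kappa,\delta)}\Psi_A=[c]\,\Psi_A.
\]
\end{enumerate}
\end{theorem}

\subsection{Kernel functions of type $BC$}

For type $BC$ we assume, as in \cite{KNS}, that $[u]$ is elementary or that $\Omega$ has rank $2$. According as the rank is $0$, $1$ or $2$, put $\rho=1$, $2$ or $4$, and let $(\omega_1,\dots,\omega_\rho)$ be
\[
(0),\qquad(\omega_1,0),\qquad\text{or}\qquad(\omega_1,\omega_2,-\omega_1-\omega_2,0).
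\]
These points represent $\Omega/2\Omega$. We write $\eta_r=\eta_{\omega_r}$ and $\xi_r=\hf(\omega_r-\delta)$. For parameters $\mu=(\mu_1,\dots,\mu_{2\rho})$, set
\[
\Delta(u)=\prod_{s=1}^{\rho}[u-\hf\omega_s],\qquad
w_\mu(u)=\prod_{s=1}^{2\rho}[u+\mu_s],\qquad
c_\mu=\sum_{s=1}^{2\rho}\mu_s-\frac\rho2(\delta+\kappa)+\sum_{s=1}^{\rho}\omega_s.
\]
The operator of type $BC$ is
\[
E_x^{(\mu|\delta,\kappa)}=\sum_{i=1}^m\bigl(A_i^+(x)T_{x_i}^{\delta}+A_i^-(x)T_{x_i}^{-\delta}\bigr)+\sum_{r=1}^{\rho}A_r^0(x),
\]
where $A_i^-(x)=A_i^+(-x)$ and
\begin{align}
A_i^+(x)&=\frac{w_\mu(x_i)}{\Delta(x_i)\Delta(x_i+\hf\delta)}\prod_{j\ne i}\frac{[x_i\pm x_j+\kappa]}{[x_i\pm x_j]},\label{eq:Aplus}\\
A_r^0(x)&=\frac{e\bigl(-(m\kappa+\hf c_\mu)\eta_r\bigr)\,w_\mu(\xi_r)}{[\kappa]\,\Delta(\xi_r+\hf\kappa)\prod_{s\ne r}[\hf(\omega_r-\omega_s)]}\prod_{j=1}^m\frac{[\xi_r\pm x_j+\kappa]}{[\xi_r\pm x_j]}.\label{eq:Azero}
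\end{align}
The denominators in \eqref{eq:Azero} require $\kappa-\delta\notin\Omega$, which is understood whenever $E$ occurs. The kernels are
\[
\Phi_{BC}=\prod_{j=1}^m\prod_{l=1}^n\gamma(x_j+y_l)\gamma(x_j-y_l),\qquad
\Psi_{BC}=\prod_{j=1}^m\prod_{l=1}^n[x_j\pm y_l],
\]
where $\gamma(u)$ is either of the two functions
\begin{equation}\label{eq:gamma}
\frac{G\bigl(u+\hf(\delta-\kappa)\bigr)}{G\bigl(u+\hf(\delta+\kappa)\bigr)},\qquad
G\bigl(u+\hf(\delta-\kappa)\bigr)\,G\bigl(-u+\hf(\delta-\kappa)\bigr).
\end{equation}
Finally, put $\nu_s=\hf(\delta+\kappa)-\mu_s$ for $s=1,\dots,2\rho$. The main theorem is the following.

\begin{theorem}[{\cite[Theorems 2.3 and 2.4]{KNS}}]\label{thm:BC}\leavevmode
\begin{enumerate}
\item[$(1)$] If $c=2(m-n)\kappa+c_\mu$ is admissible, then
\[
[\kappa]E_x^{(\mu|\delta,\kappa)}\Phi_{BC}-[\kappa]E_y^{(\nu|\delta,\kappa)}\Phi_{BC}=[c]\,\Phi_{BC}.
\]
\item[$(2)$] If $c=2m\kappa+2n\delta+c_\mu$ is admissible, then
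\[
[\kappa]E_x^{(\mu|\delta,\kappa)}\Psi_{BC}+[\delta]E_y^{(\mu|\kappa,\delta)}\Psi_{BC}=[c]\,\Psi_{BC}.
\]
\end{enumerate}
\end{theorem}

For elementary $[u]$ there is also the operator of Koornwinder type,
\[
D_x^{(\mu|\delta,\kappa)}=\sum_{i=1}^m\bigl(A_i^+(x)(T_{x_i}^{\delta}-1)+A_i^-(x)(T_{x_i}^{-\delta}-1)\bigr).
\]

\begin{theorem}[{\cite[Theorem 2.5]{KNS}}]\label{thm:K}
Let $[u]=2\sqrt{-1}\sin(\pi u/\omega_1)$ or $[u]=u$. Put $K(a,b)=[a][b][a+b+c_\mu]$ in the first case and $K(a,b)=0$ in the second. Then
\begin{align*}
[\kappa]D_x^{(\mu|\delta,\kappa)}\Phi_{BC}-[\kappa]D_y^{(\nu|\delta,\kappa)}\Phi_{BC}&=K(m\kappa,-n\kappa)\,\Phi_{BC},\\
[\kappa]D_x^{(\mu|\delta,\kappa)}\Psi_{BC}+[\delta]D_y^{(\mu|\kappa,\delta)}\Psi_{BC}&=K(m\kappa,n\delta)\,\Psi_{BC}.
\end{align*}
\end{theorem}

\section{Proof of the kernel identities}\label{sec:proofs}

The assertions are identities of meromorphic functions, so we take $x$ and $y$ generic throughout.

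\subsection{Sums of residues}

Let $\res_\xi F$ be the residue of $F(z)\,dz$ at $\xi$, multiplied by the derivative $[0]'$ of $[u]$ at $0$. At a pole of order at most one it equals $\lim_{z\to\xi}[z-\xi]F(z)$. We write $\res_XF$ for the sum over a finite set $X$. If $F$ is $\Omega$-periodic, $\res F$ denotes the sum over all poles modulo $\Omega$.

\begin{lemma}\label{lem:res}
Let $F(z)=\prod_{j=1}^N[z+b_j]/[z+a_j]$, and suppose that $c=\sum_j(b_j-a_j)$ is admissible. Then $F$ is $\Omega$-periodic and $\res F=[c]$.
\end{lemma}

\begin{proof}
By \eqref{eq:quasi}, $F(z+\omega)=e(\eta_\omega c)F(z)=F(z)$. If $\Omega$ has rank $2$, then $c=0$, and the residues of the elliptic function $F$ add up to $0$.

In the other cases we may normalize $[u]$: a constant factor scales both sides alike, and when $c=0$ a factor $e(\alpha u^2)$ only multiplies $F$ by a constant. For $[u]=u$ we have $F=1+c/z+O(z^{-2})$ at infinity, so $\res F=c$. For $[u]=e(u/2\omega_1)-e(-u/2\omega_1)$, the function $F$ is rational in $\zeta=e(z/\omega_1)$, and $[0]'dz=d\zeta/\zeta$. Hence
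\[
\res F=F|_{\zeta=\infty}-F|_{\zeta=0}=e(c/2\omega_1)-e(-c/2\omega_1)=[c].\qedhere
\]
\end{proof}

We shall divide the poles into two parts. Let $\iota(z)=\varepsilon z+h$ with $\varepsilon=\pm1$. Suppose that the points of $X$ and $\iota(Y)$ are pairwise incongruent modulo $\Omega$ and represent all poles of an $\Omega$-periodic function $F$. A change of variable gives
\begin{equation}\label{eq:split}
\res_XF+\varepsilon\res_Y(F\circ\iota)=\res F.
\end{equation}

\subsection{Case of type $A$}

Put $Q(z;x,\kappa)=\prod_j[z-x_j+\kappa]/[z-x_j]$, and let $X=\{x_1,\dots,x_m\}$, $Y=\{y_1,\dots,y_n\}$. The residue of $Q(z;x,\kappa)$ at $x_i$ is $[\kappa]$ times the $i$th coefficient of $D_x^{(\delta,\kappa)}$. So if $T_{x_i}^{\delta}\Phi=g(x_i)\Phi$ for all $i$, with $g$ holomorphic at the points of $X$, then
\begin{equation}\label{eq:Ares}
[\kappa]D_x^{(\delta,\kappa)}\Phi=\Phi\,\res_X\bigl(Q(z;x,\kappa)g(z)\bigr).
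\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Let $\iota(z)=-z-v$ and $F(z)=Q(z;x,\kappa)\,Q(\iota(z);y,\kappa)$. Since $T_{x_i}^{\delta}\Phi_A=Q(\iota(x_i);y,\kappa)\Phi_A$, formula \eqref{eq:Ares} gives $[\kappa]D_x^{(\delta,\kappa)}\Phi_A=\Phi_A\res_XF$. Interchanging $x$ and $y$ preserves $\Phi_A$ and turns $F$ into $F\circ\iota$. Hence $[\kappa]D_y^{(\delta,\kappa)}\Phi_A=\Phi_A\res_Y(F\circ\iota)$. Now apply \eqref{eq:split} with $\varepsilon=-1$ and Lemma~\ref{lem:res}.

(2) Let $\iota(z)=z-v$ and $F(z)=Q(z;x,\kappa)\,Q(z+v;y,\delta)$. Since $T_{x_i}^{\delta}\Psi_A=Q(x_i+v;y,\delta)\Psi_A$, we have $[\kappa]D_x^{(\delta,\kappa)}\Psi_A=\Psi_A\res_XF$. The interchange $(x,\kappa,v)\leftrightarrow(y,\delta,-v)$ preserves $\Psi_A$ up to sign and turns $F$ into $F\circ\iota$. We conclude as before, with $\varepsilon=1$.
\end{proof}

\subsection{Case of type $BC$}

We need the duplication formula
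\begin{equation}\label{eq:dup}
\Delta(u)=\text{const}\cdot[2u].
\end{equation}
It is clear for elementary $[u]$. In rank $2$ the two sides have the same zeros, and since $\sum_s\omega_s=0$, both are multiplied by $e(\eta_\omega(4u+2\omega))$ under $u\mapsto u+\omega$. Their quotient is therefore constant. In particular, $\Delta$ is odd.

Put
\[
R(z;x,\kappa)=\prod_{j=1}^m\frac{[z\pm x_j+\hf\kappa]}{[z\pm x_j-\hf\kappa]}.
\]
This function satisfies
\begin{equation}\label{eq:R}
R(-z;x,\kappa)=R(z;x,-\kappa)=R(z;x,\kappa)^{-1},\qquad R(\hf\omega_r;x,\kappa)=e(m\kappa\eta_r).
\end{equation}
The first relation holds because $[u]$ is odd. For the second, write \eqref{eq:quasi} as $[\hf\omega+u]=-\epsilon_\omega e(\eta_\omega u)[\hf\omega-u]$ and take the product over the $2m$ values $u=\hf\kappa\pm x_j$.

For $\lambda\in\mathbb C$, consider
\begin{equation}\label{eq:F}
F(z)=w_\mu(z)\;\frac{R(z+\hf\kappa;x,\kappa)}{\Delta(z+\hf\kappa)}\;\frac{R(z+\hf\delta;y,\lambda)}{\Delta(z+\hf\delta)}.
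\end{equation}
It has the form treated in Lemma~\ref{lem:res}, with $c=2m\kappa+2n\lambda+c_\mu$. Its poles modulo $\Omega$ lie in the two sets
\[
X=\{\pm x_i\}\cup\{\xi_r\},\qquad
X'=\{\pm y_l-\hf(\delta-\lambda)\}\cup\{\hf(\omega_r-\kappa)\}.
\]
All these points are incongruent, because $x$ and $y$ are generic and $\kappa-\delta\notin\Omega$.

\begin{proposition}\label{prop:E}
Suppose that $c=2m\kappa+2n\lambda+c_\mu$ is admissible, and that $T_{x_i}^{\delta}\Phi=R(x_i+\hf\delta;y,\lambda)\Phi$ for $i=1,\dots,m$. Then
\[
[\kappa]E_x^{(\mu|\delta,\kappa)}\Phi=\Phi\,\res_XF.
\]
\end{proposition}

\begin{proof}
At $z=x_i$, the factor $j=i$ of $R(z+\hf\kappa;x,\kappa)$ has residue $[\kappa][2x_i+\kappa]/[2x_i]$. By \eqref{eq:dup} this is $[\kappa]\Delta(x_i+\hf\kappa)/\Delta(x_i)$. Comparing with \eqref{eq:Aplus}, and noting that $F$ is invariant under $x\mapsto-x$, we get
\begin{equation}\label{eq:resx}
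\res_{\pm x_i}F=[\kappa]\,A_i^{\pm}(x)\,R(\pm x_i+\hf\delta;y,\lambda).
\end{equation}
The last factor equals $T_{x_i}^{\pm\delta}\Phi/\Phi$. For the lower sign this follows from \eqref{eq:R}, since $T_{x_i}^{-\delta}\Phi=R(x_i-\hf\delta;y,\lambda)^{-1}\Phi$.

At $z=\xi_r$, the factor $1/\Delta(z+\hf\delta)$ has residue $1/\prod_{s\ne r}[\hf(\omega_r-\omega_s)]$. The factor containing $y$ takes the value $e(n\lambda\eta_r)$ by \eqref{eq:R}, and this equals $e(-(m\kappa+\hf c_\mu)\eta_r)$ because $c\,\eta_r=0$. Thus $\res_{\xi_r}F=[\kappa]A_r^0(x)$ by \eqref{eq:Azero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
(1) Take $\lambda=-\kappa$. Under $u\mapsto u+\delta$, both $\gamma(u)$ and $\gamma(-u)$ are multiplied by
\[
\frac{[u+\hf(\delta-\kappa)]}{[u+\hf(\delta+\kappa)]}
\]
for the first function in \eqref{eq:gamma}, and by the negative of this for the second. The signs occur in pairs in $\Phi_{BC}$, so in either case
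\[
T_{x_i}^{\delta}\Phi_{BC}=R(x_i+\hf\delta;y,-\kappa)\Phi_{BC},\qquad
T_{y_l}^{\delta}\Phi_{BC}=R(y_l+\hf\delta;x,-\kappa)\Phi_{BC}.
\]
Consider the reflection
\[
\iota(z)=-z-\hf(\delta+\kappa).
\]
It sends $z+\hf\kappa$ to $-(z+\hf\delta)$, $z+\hf\delta$ to $-(z+\hf\kappa)$, and $z+\mu_s$ to $-(z+\nu_s)$. As $[u]$ and $\Delta$ are odd, \eqref{eq:R} gives
\[
F(\iota(z))=w_\nu(z)\;\frac{R(z+\hf\kappa;y,\kappa)}{\Delta(z+\hf\kappa)}\;\frac{R(z+\hf\delta;x,-\kappa)}{\Delta(z+\hf\delta)}.
\]
This is $F$ with $(\mu,x,y)$ replaced by $(\nu,y,x)$. Its constant $2(n-m)\kappa+c_\nu=-c+2\sum_s\omega_s$ is again admissible, since $\sum_s\omega_s=0$ in rank $2$. Proposition~\ref{prop:E} therefore applies to both operators:
\[
[\kappa]E_x^{(\mu|\delta,\kappa)}\Phi_{BC}=\Phi_{BC}\res_XF,\qquad
[\kappa]E_y^{(\nu|\delta,\kappa)}\Phi_{BC}=\Phi_{BC}\res_Y(F\circ\iota),
\]
where $Y=\{\pm y_l\}\cup\{\xi_r\}$. Since $\iota(Y)\equiv X'$ modulo $\Omega$, the assertion follows from \eqref{eq:split} with $\varepsilon=-1$ and Lemma~\ref{lem:res}.

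(2) Take $\lambda=\delta$. Then $T_{x_i}^{\delta}\Psi_{BC}=R(x_i+\hf\delta;y,\delta)\Psi_{BC}$, so
\[
[\kappa]E_x^{(\mu|\delta,\kappa)}\Psi_{BC}=\Psi_{BC}\res_XF.
\]
The interchange $(x,m,\kappa)\leftrightarrow(y,n,\delta)$ fixes $F$ and $c$, preserves $\Psi_{BC}$ up to sign, and turns $X$ into $X'$. Hence $[\delta]E_y^{(\mu|\kappa,\delta)}\Psi_{BC}=\Psi_{BC}\res_{X'}F$. Add the two formulas and apply Lemma~\ref{lem:res}.
\end{proof}

\subsection{Case of Koornwinder type}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Replace $F$ by
\[
F^{\circ}(z)=w_\mu(z)\;\frac{R(z+\hf\kappa;x,\kappa)-1}{\Delta(z+\hf\kappa)}\;\frac{R(z+\hf\delta;y,\lambda)-1}{\Delta(z+\hf\delta)}.
\]
Since $\eta_r=0$, the $\Omega$-periodic function $R$ equals $1$ at every zero of $\Delta$, by \eqref{eq:R}. These zeros are simple. So the only poles of $F^\circ$ modulo $\Omega$ are $\pm x_i$ and $\pm y_l-\hf(\delta-\lambda)$, even if $\kappa-\delta\in\Omega$. Formula \eqref{eq:resx} becomes
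\[
\res_{\pm x_i}F^\circ=[\kappa]\,A_i^{\pm}(x)\bigl(R(\pm x_i+\hf\delta;y,\lambda)-1\bigr).
\]
Thus Proposition~\ref{prop:E} holds with $D$, $F^\circ$ and $\{\pm x_i\}$ in place of $E$, $F$ and $X$.

The function $F^\circ$ has the same two symmetries as $F$. The proof of Theorem~\ref{thm:BC} therefore gives both identities, for $\lambda=-\kappa$ and $\lambda=\delta$ respectively, with the constant $\res F^\circ$ on the right. Multiplying out the two numerators and using Lemma~\ref{lem:res}, we find
\[
\res F^\circ=[c_\mu+2m\kappa+2n\lambda]-[c_\mu+2m\kappa]-[c_\mu+2n\lambda]+[c_\mu].
\]
This vanishes for $[u]=u$. For $[u]=e(u/2\omega_1)-e(-u/2\omega_1)$ it is the expansion of $[m\kappa][n\lambda][m\kappa+n\lambda+c_\mu]$.
\end{proof}

\appendix

\section{Comparison with \cite{KNS}}\label{sec:comparison}

The function \eqref{eq:F} is the one used in \cite[Section~3.3]{KNS}, with the parameter $v$ of that section equal to $\hf(\delta-\lambda)$. For simple poles, Lemma~\ref{lem:res} is the key identity of \cite[Section~3.1]{KNS}; its elliptic case is classical. The two proofs thus start from the same function. The following steps of \cite{KNS} are not needed here.

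\begin{enumerate}
\item[(1)] The partial fraction formula with a free variable $z$, from which the key identity is deduced there. We use the residue theorem directly. This relies on the classification of $[u]$ also for type $A$, where the induction in \cite{KNS} needs only the Riemann relation.

\item[(2)] The evaluation of the coefficients at the poles in $X'$, and their identification with an operator in $y$ having new parameters and the step $\kappa+\lambda-\delta$. The symmetry of $F$ replaces this half of the computation.

\item[(3)] The operator identity $E_x^{(\mu|-\delta,-\kappa)}=E_x^{(-\mu|\delta,\kappa)}$, which is needed there in the Cauchy case and is left to a direct verification with the signs $\epsilon_\omega$. The reflection $\iota$ produces the required operator at once, and the values of these signs play no role.

\item[(4)] The determination of $E_x^{(\mu|\delta,\kappa)}(1)$ and the passage from $E$ to the Koornwinder operator. The function $F^\circ$ treats that operator directly, including the case $\kappa=\delta$, in which $E$ is not defined.
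\end{enumerate}

The applications to Koornwinder polynomials in \cite[Section~5]{KNS}, which rest on Theorem~\ref{thm:K}, are not reconsidered here.

\end{document}
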